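\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{url}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
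\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcounter{stepc}[subsection]
\newcommand{\step}[1]{\par\smallskip\refstepcounter{stepc}\noindent\textbf{Step \arabic{stepc}: #1.}}

\begin{document}
\title[The Chebotarev theorem, uniformly in the degree]{The Chebotarev density theorem,\\ uniformly in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the effective forms of the Chebotarev theorem the error grows with the degree of the extension, even when
the density $1/m$ of the conjugacy class is fixed. We determine the values of $m$ for which this growth can
be removed. Under GRH, the discriminant can be replaced by the root discriminant if and only if $m$ is a prime
power. Unconditionally, the least prime in the class is bounded in terms of $m$, the base field and the
ramified primes if and only if $m$ is a prime power or a product of two primes. Over $\Q$ this bound first
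fails at density $1/12$, with only $2$ and $3$ ramified. For suitable smaller densities the least prime
can exceed any prescribed iterated exponential of the root discriminant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
We begin with the notation. A number field $K$ has degree $n_K$, absolute discriminant $\Delta_K$ and root
discriminant $\rd_K:=\Delta_K^{1/n_K}$. The letter $S$ stands for a finite set of rational primes, and an
extension is \emph{unramified outside $S$} if all its ramified finite primes lie above $S$.

Let $L/K$ be a finite Galois extension with group $G$, and let $C$ be a conjugacy class of $G$. Throughout
the paper $C$ is a single class, never a union of classes. We call
\[
m:=|G|/|C|
\]
the \emph{index} of $C$; it is the order of the centralizer of any element of $C$. With $\p$ running over the
prime ideals of $K$ unramified in $L$, we put
\[
\psi_C(x):=\sum_{\substack{\Norm\p^k\leq x\\ \Frob_\p^k\in C}}\log\Norm\p,
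\qquad
P(C):=\min\{\Norm\p\colon \Frob_\p\in C\}.
\]
Chebotarev's theorem says that $\psi_C(x)\sim x/m$. When $K=\Q$ we write $M$ for the product of the primes
ramified in $L$, and $\LL:=\log(Mn_L)$. One has $\log\rd_L\leq\LL$ by~\cite[Prop.~6]{Serre}.

Under the Riemann hypothesis for Dedekind zeta functions (GRH), an error term was obtained by Lagarias and
Odlyzko~\cite{LO} and refined by Serre~\cite{Serre}. Numerical constants were announced by
Oesterl\'e~\cite{Oesterle}. Greni\'e and Molteni~\cite[Th.~1.1]{GM} proved smaller ones, and their result
reads
\begin{equation}\label{eq:GM}
|m\psi_C(x)-x|\leq |G|\,\EE_{L/K}(x)\qquad\forall\,x\geq1,
\end{equation}
where
\[
\EE_{L/K}(x):=n_K\sqrt{x}\Big[\Big(\frac{\log x}{2\pi}+2\Big)\log\rd_L+\frac{\log^2x}{8\pi}+2\Big].
\]
The costly part of~\eqref{eq:GM} is the factor $|G|$. Assuming also Artin's holomorphy conjecture, Murty,
Murty and Saradha~\cite{MMS} essentially replaced it by $\sqrt{m|G|}$. Refinements depending on the character
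table of $G$ are due to Bella\"\i che~\cite{Bel2} and to Fiorilli and Jouve~\cite{FJ}. Proofs of GRH and of
Artin's conjecture have very recently been made public~\cite{OpenAI,Liu}, and it remains to understand how much
of the dependence on $G$ is real.

For an abelian extension $|G|=m$, so that the error is controlled by the density of the class and by the
ramification. It is natural to ask whether this is always so. For unions of classes it is not:
Bella\"\i che~\cite{Bel1} takes the union of all the residue classes modulo $2^k$ which contain no small
prime. This device is not available for a single class. The known extremal examples for a single class, due to
Bella\"\i che~\cite{Bel1} and Fiori~\cite{Fiori}, have $C=\{1\}$ and hence again $|G|=m$, so they do not bear
on the question. We answer it for every $m$. The answer depends on the prime factorization of $m$.

\begin{theorem}\label{th:1}
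Let $m\geq2$.
\begin{enumerate}[\upshape(i)]
\item Assume GRH, and let $m$ be a prime power. There is a constant $B(m)$ such that, for every Galois
extension $L/K$ and every class $C$ of index $m$,
\begin{equation}\label{eq:uniform}
|m\psi_C(x)-x|\leq B(m)\,\EE_{L/K}(x)\qquad\forall\,x\geq1.
\end{equation}
\item Suppose that $m$ is not a prime power. There is a sequence of Galois extensions $L/\Q$ with
$\LL\to\infty$, and of classes $C$ of index $m$, such that
\[
P(C)\gg_m(\LL/\log\LL)^3.
\]
Along this sequence~\eqref{eq:uniform} fails for every choice of $B(m)$, even if $\log\rd_L$ is replaced by
$\LL$.
\end{enumerate}
\end{theorem}

In case~(i) one gets $P(C)\ll_{m,\eps}(n_K\log\rd_L)^{2+\eps}$, whatever the degree of $L$. This is the only
place where GRH is used, and Artin's conjecture is not used at all.

Part~(ii) leaves room for a bound independent of the degree but with a worse dependence on the ramification.
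The next theorem tells when any bound in terms of the ramified primes exists.

\begin{theorem}\label{th:2}
Let $m\geq2$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $m$ is a prime power or a product of two primes, and fix $K$ and $S$. The classes of index
$m$, in all the Galois extensions of $K$ unramified outside $S$, define only finitely many different sets of
prime ideals outside $S$. In particular $P(C)$ is bounded in terms of $m$, $K$ and $S$.
\item For every other $m$ and every totally imaginary $K$, there is a set $S$ of three primes such that $P(C)$
is unbounded over the classes of index $m$ in the Galois extensions of $K$ unramified outside $S$.
\end{enumerate}
\end{theorem}

The root discriminant records the depth of the ramification as well as its location, but this helps very
little. Let $\exp_0(u):=u$ and $\exp_{k}(u):=\exp(\exp_{k-1}(u))$.

\begin{theorem}\label{th:3}
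There is an absolute constant $c$ such that the following holds for every $k\geq1$.
\begin{enumerate}[\upshape(i)]
\item For every $u\geq1$ there are a Galois extension $L/\Q$ and a class $C$ of index $4\cdot3^k$ with
\[
\rd_L\leq c^ku,\qquad P(C)>\exp_{k-1}(u).
\]
The field $L$ is unramified outside $\{2,3,5\}$, and outside $\{2,3\}$ if $k=1$.
\item There are Galois extensions $L/\Q$ and classes $C$ of arbitrarily large index $m$ with
\[
\rd_L\leq c^k,\qquad P(C)>\exp_{k-1}\Big(\frac{m}{4\cdot3^{k+1}}\Big).
\]
\end{enumerate}
\end{theorem}

Thus no tower of exponentials of fixed height in $m$ and $\rd_L$ bounds the least prime. Already for $m=36$
there is no bound of Linnik type $P(C)\ll\Delta_L^{A/|C|}$, since $\Delta_L^{1/|C|}=\rd_L^m$ when $K=\Q$.
Theorems~\ref{th:2} and~\ref{th:3} together give an exact threshold over $\Q$.

\begin{corollary}\label{cor:4}
For every $S$, the least prime is bounded over all the classes of density greater than $1/12$ in Galois
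extensions of $\Q$ unramified outside $S$. On the other hand, for every $y$ there is a Galois extension of
$\Q$, unramified outside $\{2,3\}$, in which the odd primes $p\equiv2\pmod 9$ form exactly two Frobenius
classes, each of density $1/12$, and one of these classes contains no prime $p\leq y$.
\end{corollary}

The results concern the dependence on the field, and they do not improve the order $\sqrt x\log^2x$ for a
fixed field. Our lower bounds do not show that a positive power of $|G|$ is needed in~\eqref{eq:GM} when $m$ is
fixed. We also do not know whether, over $\Q$, $P(C)$ is bounded by some function of $m$ and $\rd_L$ for every
$m$.
\smallskip

For the upper bounds we show that $C$ is the inverse image of a class in a small quotient of $G$. This rests
on theorems of Hartley and Khukhro on elements with small centralizer, hence on the classification of finite
simple groups, and we do not compute $B(m)$. For the lower bounds we first stack abelian extensions on which an
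element $g$ acts without fixed points. They increase the degree enormously, while the index of $g$ and the root
discriminant stay under control. The resulting field has many central extensions. In these the class of $g$
breaks into several classes, and sending a given prime into a prescribed one is a linear condition on the
extension.

The individual tools have precedents. Central extensions have been counted through alternating forms by
Fr\"ohlich~\cite{Frohlich} and by Cornell and Rosen~\cite{CR}. Frobenius elements are imposed as relations by
Hajir, Maire and Ramakrishna~\cite{HMR}. Fixed-point-free automorphisms of Galois groups were used by
Boston~\cite{Boston}.

\section{Facts}\label{sec:2}
Let $G$ be a finite group, $g\in G$, and $C$ the class of $g$. We write $Z_N(g)$ for the centralizer of $g$ in
a subgroup $N$, and $Z(N)$ for the centre of $N$. If $N$ is normal, then
\begin{equation}\label{eq:cent}
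|Z_{G/N}(gN)|\leq|Z_G(g)|\leq|Z_N(g)|\,|Z_{G/N}(gN)|.
\end{equation}
The second inequality comes from the map $Z_G(g)\to Z_{G/N}(gN)$. The first one says that
$|G|/|CN|\leq|G|/|C|$, so it is an equality if and only if $CN=C$. In particular
\begin{equation}\label{eq:fpf}
Z_N(g)=1\quad\Longrightarrow\quad CN=C.
\end{equation}
We need the following results from group theory.
\begin{enumerate}[(G1)]
\item A finite group having an element whose centralizer has order at most $m$ has a solvable normal subgroup
of index bounded in terms of $m$ (Hartley~\cite{Hartley}).
\item If moreover that element has prime order, the group has a nilpotent normal subgroup whose index and
nilpotency class are bounded in terms of $m$ (Khukhro~\cite{Khukhro}, building on~\cite{Fong,HM}).
\item A finite $p$-group $Q$ has a characteristic subgroup $T$ such that $T/Z(T)$ is elementary abelian and the
centralizer of $T$ in $Q$ is $Z(T)$ (Thompson; see~\cite[Th.~5.3.11]{Gor}).
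\item The Fitting subgroup of a finite solvable group contains its own centralizer~\cite[Th.~6.1.3]{Gor}.
\item Let $g$ be an automorphism, of finite order prime to $\ell$, of a pro-$\ell$ group $A$. The fixed points
of $g$ in a $g$-stable quotient of $A$ lift to fixed points in $A$. If $A$ is abelian, then
$A=Z_A(g)\times[A,g]$ (see~\cite[Ch.~5]{Gor}, and pass to the limit).
\end{enumerate}

We turn to number fields. A prime ramified in a Galois extension $L/K$ divides the relative discriminant to an
exponent at least $|G|/2$. Since $\log\Delta_L=|G|n_K\log\rd_L$ and $2/\log2<3$,
\begin{equation}\label{eq:ram}
\#\{\p\colon\p\text{ ramifies in }L/K\}\leq3n_K\log\rd_L.
\end{equation}
Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and let $M_S:=\prod_{p\in S}p$. By Hermite's
theorem, $K_S$ contains only finitely many extensions of $K$ of any given degree. For $\ell\in S$ we have
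\begin{equation}\label{eq:h2}
\dim H^2(\Gal(K_S/K),\F_\ell)\leq\dim H^1(\Gal(K_S/K),\F_\ell)\ll_K|S|.
\end{equation}
The first inequality follows from Tate's global Euler characteristic formula~\cite[(8.7.4)]{NSW}, and the
second from class field theory.

Finally, for a number field $E$ let $\XX_\ell(E)$ be the Galois group of its maximal abelian pro-$\ell$
extension unramified outside $\ell$. It is a finitely generated $\Z_\ell$-module. Class field theory and the
$\ell$-adic logarithm give an exact sequence
\begin{equation}\label{eq:cft}
\OO_E^*\otimes\Q_\ell\longrightarrow E\otimes\Q_\ell\longrightarrow\XX_\ell(E)\otimes_{\Z_\ell}\Q_\ell
\longrightarrow0,
\end{equation}
compatible with the automorphisms of $E$; see~\cite[\S13.1]{Wash}.

\section{Preliminary lemmas}\label{sec:3}
\subsection{Reduction to a minimal field}
We call the pair $(G,C)$ \emph{reduced} if no normal subgroup $N\neq1$ satisfies $CN=C$. For any pair, the set
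$N_C:=\{a\in G\colon Ca=C\}$ is a normal subgroup. The group $G_0:=G/N_C$ and the image $C_0$ of $C$ form a
reduced pair with the same index, and $C$ is the full inverse image of $C_0$. If $G=\Gal(L/K)$, we denote by
$L_0$ the fixed field of $N_C$.

\begin{lemma}\label{lem:red}
Let $(G,C)$ be reduced of index $m$, and let $g\in C$.
\begin{enumerate}[\upshape(i)]
\item Every normal subgroup $N\neq1$ satisfies $Z_N(g)\neq1$.
\item Every abelian normal subgroup $A$ has exponent dividing $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is~\eqref{eq:fpf}. For the second, the map $a\mapsto g^{-1}a^{-1}ga$ is an endomorphism of
$A$. Its image $[A,g]$ has index $|Z_A(g)|$, which divides $m$. Thus $A^m\subseteq[A,g]$, and so
$gA^m\subseteq C$. Since $A^m$ is normal in $G$ we get $CA^m=C$, hence $A^m=1$.
\end{proof}

\begin{remark*}
If $G$ is metabelian then $[G',g]$ is normal, so in a reduced pair $g$ centralizes $G'$. Then
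$|C|\leq|G'|\leq m$ and $|G|\leq m^2$. This is why the failures in Theorems~\ref{th:1}--\ref{th:3} cannot be
seen in cyclotomic fields, in ring class fields of quadratic fields, or in Kummer extensions of cyclotomic
fields.
\end{remark*}

\subsection{Bounds for reduced pairs}
In this subsection ``bounded'' means bounded in terms of $m$. We fix $g\in C$ and write $R$ for the largest
solvable normal subgroup of $G$. Its index is bounded, by~(G1).

\begin{lemma}\label{lem:pp}
Let $m=p^a$ be a prime power. There is a constant $b(m)$ such that $|G|\leq b(m)$ for every reduced pair of
index $m$.
\end{lemma}
\begin{proof}
Let $Q$ be the Fitting subgroup of $R$. Its Sylow subgroups are normal in $G$, and $Z_G(g)$ is a $p$-group.
Hence $Q$ is a $p$-group, by Lemma~\ref{lem:red}(i). Let $T\subseteq Q$ be as in~(G3); it is normal in $G$.
By~(G3) and~(G4),
\[
|Q|\leq|T|\,|\Aut T|,\qquad|R|\leq|Q|\,|\Aut Q|,
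\]
so it is enough to bound $|T|$.

Let $W\subseteq U$ be normal subgroups of $G$ such that $U/W$ is an elementary abelian $p$-group. Since $g^m=1$
and $m$ is a power of $p$, we have $(g-1)^m=0$ on $U/W$. The kernel of $g-1$ lies in $Z_{G/W}(gW)$, so its
order is at most $m$ by~\eqref{eq:cent}. Therefore $|U/W|\leq m^m$.

By Lemma~\ref{lem:red}(ii) we have $Z(T)^{p^a}=1$. The series
\[
T\supseteq Z(T)\supseteq Z(T)^p\supseteq\dots\supseteq Z(T)^{p^a}=1
\]
has $a+1$ factors of the kind just considered, so $|T|\leq m^{m(a+1)}$.
\end{proof}

\begin{lemma}\label{lem:pq}
Let $m=pq$ with $p$ and $q$ distinct primes, and let $(G,C)$ be reduced of index $m$. Then $G$ has a series of
normal subgroups $G\supseteq N_0\supseteq\dots\supseteq N_s=1$ such that $s$ and $[G:N_0]$ are bounded and each
$N_{i-1}/N_i$ is abelian of exponent dividing $m$.
\end{lemma}
\begin{proof}
If $g=1$ then $|G|=m$, so assume $g\neq1$. We first find an element of prime order with bounded centralizer.
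If $g$ has prime order, we take $g$. Otherwise $g$ has order $pq$ and generates $Z_G(g)$. Let $A$ be a minimal
normal subgroup of $G$. By Lemma~\ref{lem:red}(i) it meets $\langle g\rangle$ non-trivially, so we can write
$g=ah$ with $a$ and $h$ of prime order and $a\in A$. Since $hA=gA$, the inequalities~\eqref{eq:cent} give
\[
|Z_G(h)|\leq|Z_A(h)|\,|Z_{G/A}(gA)|\leq m\,|Z_A(h)|.
\]
If $A$ is abelian, then $g$ and $h$ act in the same way on $A$, and $|Z_A(h)|\leq m$. If $A$ is not abelian,
then $A\cap R=1$, and $|A|\leq[G:R]$. In both cases $|Z_G(h)|$ is bounded.

Now~(G2) provides a nilpotent normal subgroup $N_0$ of bounded index and class. Let $(Z_i)$ be its upper
central series. The exponent of $Z_1$ divides $m$, by Lemma~\ref{lem:red}(ii). Commutators embed $Z_{i+1}/Z_i$
in $\Hom(N_0,Z_i/Z_{i-1})$, so the same holds for every factor.
\end{proof}

\subsection{Abelian layers}
We start with an upper bound for the ramification of an abelian extension and a lower bound for the supply of
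such extensions.

\begin{lemma}\label{lem:rd}
Let $\ell$ be a prime and $j\geq1$. If $E'/E$ is a finite abelian extension of exponent dividing $\ell^j$,
unramified outside $S$, then $\rd_{E'}\leq\ell^{j+2}M_S\,\rd_E$.
\end{lemma}
\begin{proof}
At a prime above $\ell$, a local unit congruent to $1$ modulo $\ell^{j+2}$ is an $\ell^j$-th power, as one sees
with the logarithm. At any other prime every principal unit is an $\ell^j$-th power. Hence the finite part of
the conductor of each character of $\Gal(E'/E)$ divides $\ell^{j+2}M_S$. The conductor--discriminant formula
gives the claim.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $K_0$ be totally imaginary and let $E/K_0$ be Galois with group $H$. Then $\XX_\ell(E)\otimes\Q_\ell$
contains $\Q_\ell[H]^{s}$, where $s:=n_{K_0}/2$. If $\ell\nmid|H|$, then $\F_\ell[H]$ is a direct summand of
$\XX_\ell(E)/\ell$.
\end{lemma}
\begin{proof}
By the normal basis theorem, $E\otimes\Q_\ell\simeq\Q_\ell[H]^{2s}$. The group $H$ permutes the infinite places
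of $E$ freely with $s$ orbits, so by Dirichlet's theorem $\OO_E^*\otimes\Q_\ell$ embeds in $\Q_\ell[H]^s$. The
first claim now follows from~\eqref{eq:cft} and semisimplicity.

Let $\Lambda$ be the quotient of $\XX_\ell(E)$ by its torsion. If $\ell\nmid|H|$, all $\F_\ell[H]$-modules are
semisimple, and the Brauer character of $\Lambda/\ell$ is the character of $\Lambda\otimes\Q_\ell$. This gives
the second claim.
\end{proof}

From here to the end of Section~\ref{sec:4} we fix $K$, $S$ and an element $\gamma$ of $\GG:=\Gal(K_S/K)$. The
fields called $E$ are finite Galois extensions of $K$ inside $K_S$, and $m(E)$ is the index of the class of
$\gamma|_E$ in $\Gal(E/K)$.

Suppose we are given an abelian extension $F\subseteq K_S$ of $K$, possibly infinite, whose Galois group is
topologically generated by $\gamma$. It contains at most one extension of $K$ of degree $n$, which we call
$F_n$. We say that $E$ has \emph{level $n$} if $F_n\subseteq E$ and $\gamma|_E$ has order $n$. For instance,
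$K$ has level $1$.

Let $E$ have level $n$, and let $r$ be a prime such that $F_{nr}$ exists. Put $E':=EF_{nr}$ and
$\tau:=\gamma^n|_{E'}$. The degree $[E':E]$ divides $r$, and $\tau$ is a non-trivial element of $\Gal(E'/E)$.
Thus $\tau$ generates this group and has order $r$. The group $\Gal(E'/K)$ embeds in
$\Gal(E/K)\times\Gal(F_{nr}/K)$, whose second factor is abelian. Hence $\tau$ is central, $E'$ has level $nr$,
and
\[
m(E')=r\,m(E).
\]
Let now $\ell\in S$ be different from $r$, and let $j\geq1$. The element
$e:=1-\frac1r\sum_{i=0}^{r-1}\tau^i$ is a central idempotent of $\Z_\ell[\Gal(E'/K)]$. We define
$E(r,\ell^j)$ to be the abelian extension of $E'$ corresponding to the quotient
\[
V:=e\XX_\ell(E')/\ell^je\XX_\ell(E')
\]
of $\XX_\ell(E')$. It is Galois over $K$ and contained in $K_S$.

\begin{lemma}\label{lem:layer}
The field $E^*:=E(r,\ell^j)$ has the following properties.
\begin{enumerate}[\upshape(i)]
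\item It has level $nr$, and $m(E^*)=r\,m(E)$.
\item $\rd_{E^*}\leq r^3\ell^{j+2}M_S^2\,\rd_E$.
\item $[E^*:E]=r\ell^a$ for an integer $a$. If $E$ is totally imaginary, then $a\geq j(r-1)n_E/2$. If $E=\Q$
and $E'$ is imaginary quadratic, then $a\geq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $V$ the sum $\sum_i\tau^i$ is zero and $r$ is invertible, so $\tau$ fixes no non-zero element. Conjugation
by $\gamma^n$ acts on $V=\Gal(E^*/E')$ as $\tau$, hence $Z_V(\gamma)=1$. By~\eqref{eq:cent} we get
$m(E^*)=m(E')$. Moreover $\gamma^{nr}|_{E^*}$ lies in $Z_V(\gamma)$, so it is trivial. This proves~(i).

For~(ii), apply Lemma~\ref{lem:rd} to $E'/E$ and to $E^*/E'$.

For~(iii), note that $a$ is at least $j$ times the $\Z_\ell$-rank of $e\XX_\ell(E')$. If $E$ is totally
imaginary, Lemma~\ref{lem:reg} for the extension $E'/E$ shows that this rank is at least $(r-1)n_E/2$. If $E'$
is imaginary quadratic its unit group is finite, and the rank is $1$ by~\eqref{eq:cft}.
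\end{proof}

\subsection{Central layers}
For every prime $\p$ of $K$, including those above $S$, fix an element $\sigma_\p\in\GG$ which belongs to a
decomposition group at $\p$ and induces the Frobenius map on the residue field. For $L\subseteq K_S$, we say
that a class $C$ of $\Gal(L/K)$ is \emph{empty up to $y$} if $\sigma_\p|_L\notin C$ whenever $\Norm\p\leq y$.
This implies $P(C)>y$. The property passes to the image of $C$ in $G/N$ whenever $CN=C$. Let $\pi_K(y)$ be the
number of primes of $K$ of norm at most $y$.

\begin{lemma}\label{lem:central}
Let $N:=\Gal(K_S/E)$. Let $X$ be an $\F_\ell$-vector space of continuous homomorphisms $N\to\F_\ell$, each
invariant under conjugation by $\GG$. Suppose that
\[
\dim X>\pi_K(y)+\log_2m(E),
\]
where $\log_2$ is the logarithm to base $2$. Then there is a non-zero $\phi\in X$ with the following property.
The fixed field $L$ of $\ker\phi$ is Galois over $K$, and the inverse image in $\Gal(L/K)$ of the class of
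$\gamma|_E$ is a union of $\ell$ classes of index $\ell\,m(E)$, of which at least $\ell-1$ are empty up to $y$.
\end{lemma}
\begin{proof}
The centralizer $D$ of $\gamma|_E$ has order $m(E)$, so it can be generated by at most $\log_2m(E)$ elements.
Let $a_i\in\GG$ be lifts of these generators. For each $\p$ such that $\Norm\p\leq y$ and $\sigma_\p|_E$ is
conjugate to $\gamma|_E$, choose a conjugate $\sigma'_\p$ of $\sigma_\p$ lying in $\gamma N$. Consider the
homogeneous linear equations
\[
\phi(\gamma^{-1}a_i^{-1}\gamma a_i)=0,\qquad\phi(\gamma^{-1}\sigma'_\p)=0.
\]
There are fewer than $\dim X$ of them, so they have a non-zero solution $\phi\in X$.

Since $\phi$ is invariant, $L/K$ is Galois and $Z:=N/\ker\phi$ is a central subgroup of order $\ell$ of
$G:=\Gal(L/K)$. Let $g:=\gamma|_L$. By the first equations, $Z_G(g)$ is the full inverse image of $D$. It has
order $\ell\,m(E)$, and it is also the centralizer of $gz$ for each $z\in Z$. An element conjugating $gz$ to
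$gz'$ maps into $D$, hence commutes with $gz$, and so $z=z'$. The inverse image of the class of $\gamma|_E$ is
therefore the disjoint union of the classes of the $\ell$ elements $gz$.

If $\Norm\p\leq y$ and $\sigma_\p|_L$ lies in this union, the second equations show that $\sigma_\p|_L$ is
conjugate to $g$. Thus the classes with $z\neq1$ are empty up to $y$.
\end{proof}

The last lemma allows one to pass from an index to any of its multiples. It does not involve $S$.

\begin{lemma}\label{lem:mult}
Let $C$ be a class of index $m_0$ in $\Gal(L/K)$, and let $m_0\mid m$. Let $q_0\equiv1\pmod m$ be a prime
unramified in $L/\Q$. Let $L'$ be the compositum of $L$ with the subfield of $\Q(\mu_{q_0})$ of degree $m/m_0$.
Then $\Gal(L'/K)$ has a class $C'$ of index $m$ with $P(C')\geq P(C)$.
\end{lemma}
\begin{proof}
The ramification at $q_0$ shows that $\Gal(L'/K)$ is the direct product of $\Gal(L/K)$ and a cyclic group of
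order $m/m_0$. Take $C':=C\times\{1\}$.
\end{proof}

\section{A parametric result}\label{sec:4}
The following theorem converts the degree of a field into a lower bound for a least prime. The index and the
root discriminant change only by constant factors.

\begin{theorem}\label{th:param}
Let $E$ have level $n$. Let $r$ be an odd prime such that $F_{nr}$ exists, and let $\ell\in S$ be different
from $r$. Let $K_0\subseteq E$ be a totally imaginary Galois extension of $K$ of degree $1$ or $\ell$, with
$\ell\nmid[E:K_0]$. Put $h:=\dim H^2(\Gal(K_S/K_0),\F_\ell)$, and suppose that
\begin{equation}\label{eq:param}
\pi_K(y)+\log_2\big(r\,m(E)\big)<\frac{[E:K_0]-h}{\ell}.
\end{equation}
Then there is an extension $L\subseteq K_S$ of $E^*:=E(r,\ell)$ of degree $\ell$, Galois over $K$, such that
\[
\rd_L\leq r^3\ell^6M_S^3\,\rd_E
\]
and the inverse image of the class of $\gamma|_{E^*}$ is a union of $\ell$ classes of index $\ell r\,m(E)$. At
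least one of these classes $C$ satisfies $P(C)>y$.
\end{theorem}
\begin{proof}
Let $E'$, $\tau$ and $V=\Gal(E^*/E')$ be as in the definition of $E(r,\ell)$. Put $H:=\Gal(E'/K_0)$ and
$\Gamma:=\Gal(E^*/K_0)$. The order $|H|=r[E:K_0]$ is prime to $\ell$, so
\[
H^2(\Gamma,\F_\ell)\simeq H^2(V,\F_\ell)^H.
\]
The map sending a cocycle $\beta$ to $\beta(v,w)-\beta(w,v)$ takes $H^2(V,\F_\ell)$ equivariantly to the space
of alternating forms on $V$. It is onto, also for $\ell=2$, because every bilinear form is a cocycle. Taking
$H$-invariants is exact. Hence $\dim H^2(\Gamma,\F_\ell)$ is at least the dimension of the space of
$H$-invariant alternating forms on $V$, which can be computed over $\overline{\F}_\ell$.

Let $\zeta\in\overline{\F}_\ell$ be a primitive $r$-th root of unity, and let $W_\zeta$ be the
$\zeta$-eigenspace of the central element $\tau$ in $\overline{\F}_\ell[H]$. Since $r$ is odd,
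$\zeta\neq\zeta^{-1}$. By Lemma~\ref{lem:reg}, $W_\zeta\oplus W_{\zeta^{-1}}$ is then a direct summand of
$V\otimes\overline{\F}_\ell$. Every invariant pairing between $W_\zeta$ and $W_{\zeta^{-1}}$ therefore extends
to an invariant alternating form. These two modules are dual to each other, so such pairings form a space
isomorphic to $\End_H(W_\zeta)$. As $W_\zeta$ is a direct factor of the group algebra, this space has dimension
$\dim W_\zeta=|H|/r$. We conclude that
\begin{equation}\label{eq:schur}
\dim H^2(\Gamma,\F_\ell)\geq[E:K_0].
\end{equation}

Let $N:=\Gal(K_S/E^*)$ and $X_0:=\Hom(N,\F_\ell)^{\Gamma}$. The Hochschild--Serre exact sequence
\[
X_0\longrightarrow H^2(\Gamma,\F_\ell)\longrightarrow H^2(\Gal(K_S/K_0),\F_\ell)
\]
and~\eqref{eq:schur} give $\dim X_0\geq[E:K_0]-h$. A generator $\sigma$ of $\Gal(K_0/K)$ acts on $X_0$ and
satisfies $(\sigma-1)^\ell=0$. The space $X:=\Hom(N,\F_\ell)^{\GG}$ is the kernel of $\sigma-1$, so
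\[
\dim X\geq\frac{\dim X_0}{\ell}\geq\frac{[E:K_0]-h}{\ell}.
\]
Since $m(E^*)=r\,m(E)$, condition~\eqref{eq:param} allows us to apply Lemma~\ref{lem:central} to $E^*$ and $X$.
This produces $L$ and $C$. The bound for $\rd_L$ follows from Lemmas~\ref{lem:rd} and~\ref{lem:layer}(ii).
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:5}
\subsection{Upper bound}
Let $m$ be a prime power, and let $L_0$, $G_0$, $C_0$ be attached to $(G,C)$ as in Section~\ref{sec:3}. We have
$|G_0|\leq b(m)$ by Lemma~\ref{lem:pp}, and $\rd_{L_0}\leq\rd_L$. Hence~\eqref{eq:GM}, applied to $L_0/K$,
gives
\[
|m\psi_{C_0}(x)-x|\leq b(m)\,\EE_{L/K}(x).
\]
Since $C$ is the inverse image of $C_0$, the sums $\psi_C$ and $\psi_{C_0}$ differ only at the primes ramified
in $L$. Each of these contributes at most $\log x$, so by~\eqref{eq:ram}
\[
0\leq\psi_{C_0}(x)-\psi_C(x)\leq3n_K\log\rd_L\log x\leq6\pi\,\EE_{L/K}(x).
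\]
This proves~\eqref{eq:uniform} with $B(m):=b(m)+6\pi m$.

\subsection{Lower bound}
Since $m$ is not a prime power, it has an odd prime factor $r$ and a prime factor $\ell\neq r$. Fix a cyclic
extension $F/\Q$ of degree $r$, and a prime $q_0\equiv1\pmod m$ unramified in $F$. Let $t$ be a large integer.
The implied constants depend only on $m$ and on these choices. For a pro-$\ell$ group $\Pi$ we use the series
$\Pi_1:=\Pi$, $\Pi_{i+1}:=\Pi_i^\ell[\Pi_i,\Pi]$, which satisfies $[\Pi_i,\Pi_j]\subseteq\Pi_{i+j}$.

\step{choice of the ramification}
Let $q_1,\dots,q_{3t+r}$ be the smallest primes, other than $q_0$, which are congruent to $1$ modulo $\ell$ and
split completely in $F$. Let $S$ consist of these primes, of $\ell$, and of the primes ramified in $F$.
Chebotarev's theorem for the fixed field $F(\mu_\ell)$ gives
\begin{equation}\label{eq:MS}
\log M_S\ll t\log t.
\end{equation}
Let $\Pi$ be the maximal pro-$\ell$ quotient of $\Gal(\Q_S/F)$. The corresponding field is Galois over $\Q$,
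with group $\Pi\rtimes\langle g\rangle$, where $g$ generates a Sylow $r$-subgroup. Let
$\gamma\in\Gal(\Q_S/\Q)$ be a lift of $g$. Inflation from $\Pi$ to $\Gal(\Q_S/F)$ is injective on $H^1$ and on
$H^2$ with coefficients in $\F_\ell$. By~\eqref{eq:h2}, a minimal presentation of $\Pi$ has $O(t)$ generators
and $O(t)$ relations.

\step{the generators}
Let $\Cl$ be the ray class group of $F$ modulo $q:=q_1\cdots q_{3t+r}$. It contains the quotient $J$ of
$(\OO_F/q)^*$ by the image of the units. The unit group has $r$ generators, so $J/\ell$ is the quotient of
$\F_\ell[\langle g\rangle]^{3t+r}$ by a submodule of dimension at most $r$. Hence it contains
$\F_\ell[\langle g\rangle]^{3t}$.

On a finite $\langle g\rangle$-module, the kernel and the cokernel of multiplication by $\ell$ have the same
composition factors and are semisimple, so they are isomorphic. Thus $\Cl/\ell$ contains a copy of $J/\ell$.
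Since $\Cl/\ell$ is a quotient of $\Pi/\Pi_2$, the module $V:=[\Pi/\Pi_2,g]$ contains a direct sum
$V'\oplus V''\oplus V'''$ of three copies of $I^t$, where $I$ is the augmentation ideal of
$\F_\ell[\langle g\rangle]$.

Let $x_1,\dots,x_d\in\Pi$ lift a basis of $V$ which contains bases of $V'$, $V''$ and $V'''$. Here $d=O(t)$.
By~(G5) we can complete the $x_i$ to a minimal generating set of $\Pi$ with elements fixed by $g$. Let $\Psi$
be the quotient of $\Pi$ by the closed normal subgroup generated by these fixed elements. Then $g$ acts on
$\Psi$, and $\Psi/\Psi_2=V$. Moreover $\Psi=\FF/\RR$, where $\FF$ is the free pro-$\ell$ group on
$x_1,\dots,x_d$ and $\RR$ is normally generated by $O(t)$ elements of $\FF_2$.

\step{fixed points in degree three}
The group $\FF_2/\FF_4$ is abelian of exponent dividing $\ell^2$, and $\FF_3/\FF_4$ is central in
$\FF/\FF_4$. Hence $\RR\FF_4/\FF_4$ is generated by the $O(t)$ relations and their commutators with the $x_i$,
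and its order is $\ell^{O(t^2)}$. Put $U:=\Psi_3/\Psi_4$. It follows that the kernel of $\FF_3/\FF_4\to U$ has
dimension $O(t^2)$.

The commutators $[[x_i,x_j],x_k]$, with $x_i$, $x_j$, $x_k$ running over the chosen bases of $V'$, $V''$,
$V'''$ respectively, are linearly independent in $\FF_3/\FF_4$. Indeed, fix such a triple. Map $\FF$ to the
unitriangular $4\times4$ matrices over $\F_\ell$ by sending $x_i$, $x_j$, $x_k$ to the elementary matrices with
entry $1$ in positions $(1,2)$, $(2,3)$, $(3,4)$, and the other generators to the identity. This map kills
$\FF_4$ and all the other commutators in the list, but not $[[x_i,x_j],x_k]$.

Therefore the $g$-equivariant linear map
\[
V'\otimes V''\otimes V'''\longrightarrow U,\qquad a\otimes b\otimes c\longmapsto[[a,b],c],
\]
has a kernel of dimension $O(t^2)$. The fixed space of $g$ in $I^{\otimes3}$ has dimension $(r-1)(r-2)$, the
number of triples of non-zero residues modulo $r$ with sum zero. As $r\geq3$, for large $t$ we obtain
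\begin{equation}\label{eq:cubic}
\dim Z_U(g)\geq(r-1)(r-2)t^3-O(t^2)\geq t^3.
\end{equation}

\step{a large central subgroup}
Let $\Phi$ be the quotient of the finite group $\Psi/\Psi_4$ by its central subgroup $[U,g]$. Then $g$ acts
trivially on $\Phi_3\simeq Z_U(g)$. Let $Y:=Z_\Phi(g)$. Since $g$ has no non-zero fixed vector in $V$, we have
$\Phi_3\subseteq Y\subseteq\Phi_2$.

For $a\in Y$, the map $x\mapsto[a,x]$ induces a $g$-equivariant homomorphism $V\to\Phi_3$. It is trivial,
because $V=[V,g]$ and $g$ acts trivially on $\Phi_3$. Hence $Y$ is central in $\Phi\rtimes\langle g\rangle$.

Let $E\subseteq\Q_S$ be the field with group $(\Phi/Y)\rtimes\langle g\rangle$. By~(G5), $g$ has no non-trivial
fixed point in $\Phi/Y$, so $m(E)=r$. The group $\Gal(\Q_S/E)$ maps onto $Y$, and $X:=\Hom(Y,\F_\ell)$ is thus
a space of invariant homomorphisms on it. By~\eqref{eq:cubic} we have $\dim X\geq\dim\Phi_3\geq t^3$. For large
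$t$, Lemma~\ref{lem:central} applies with $y=t^3$. It gives $\phi\in X$ and a class of index $r\ell$, empty up
to $t^3$, in the Galois group $\Theta\rtimes\langle g\rangle$, where $\Theta:=\Phi/\ker\phi$. This is the class
of an element $gz$ with $z$ central.

\step{reduction of the degree}
By~(G5), the group $Z_\Theta(g)$ is the image of $Y$. It has order $\ell$ and contains $\Theta_3$. Let
$A:=\Theta_2\cap Z(\Theta)$. Commutators embed $\Theta_2/A$ in $\Hom(\Theta/\Theta_2,\Theta_3)$, so
$[\Theta:A]\leq\ell^{2d}$.

By~(G5) again, $[A,g]$ has index at most $\ell$ in $A$, and none of its non-trivial elements commutes with
$gz$. It is normal in $\Theta\rtimes\langle g\rangle$. By~\eqref{eq:fpf} we may divide by it: the class keeps
its index and remains empty up to $t^3$. We obtain a Galois field of degree at most $r\ell^{2d+1}$, unramified
outside $S$, with a class of index $r\ell$ whose least prime exceeds $t^3$.

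\step{conclusion}
Since $q_0\notin S$, Lemma~\ref{lem:mult} gives a Galois extension $L/\Q$ and a class $C$ of index $m$ such
that
\[
P(C)>t^3,\qquad\log n_L\ll t,\qquad M\mid q_0M_S.
\]
By~\eqref{eq:MS} we have $\LL\ll t\log t$. Moreover $\LL\to\infty$ with $t$, since only finitely many fields
have $\LL$ below a given bound. Hence $P(C)\gg(\LL/\log\LL)^3$.

At $x=t^3$ only higher prime powers contribute to $\psi_C(x)$, so the left side of~\eqref{eq:uniform} is
asymptotic to $x$. The right side is $O(B(m)\sqrt x\,t\log^2t)=o(x)$, even with $\LL$ in place of $\log\rd_L$.
\qed

\section{Proof of Theorem~\ref{th:2}}\label{sec:6}
\subsection{Upper bound}
The set of primes outside $S$ defined by $(L,C)$ is also the set defined by $(L_0,C_0)$, and it is not empty.
It is therefore enough to show that there are finitely many possible fields $L_0$. When $m$ is a prime power,
this follows from Lemma~\ref{lem:pp} and Hermite's theorem.

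When $m$ is a product of two distinct primes, Lemma~\ref{lem:pq} shows that $L_0$ is reached from $K$ by one
extension of bounded degree, followed by a bounded number of abelian extensions of exponent dividing $m$. All
of them are unramified outside $S$. An abelian extension of exponent dividing $m$ is a compositum of extensions
of degree at most $m$. Hermite's theorem thus leaves finitely many choices at each stage.

\subsection{Lower bound}
Now $m$ is not a prime power and has at least three prime factors, counted with multiplicity. Let $\ell$ be the
smallest and $r$ the largest of them. Then $r$ is odd and $r\neq\ell$. Let $s$ be a prime factor of
$m/(\ell r)$.

Choose two distinct primes $q$ and $q_0$, congruent to $1$ modulo $m$ and unramified in $K$. We work in
$K_{\{\ell,q\}}$. Let $F$ be the cyclic extension of $K$ of degree $sr$ contained in $K(\mu_q)$, and let
$\gamma$ restrict to a generator of $\Gal(F/K)$.

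For $j\geq1$ let $E:=K(s,q^j)$, in the notation of Lemma~\ref{lem:layer}. By that lemma $E$ has level $s$ and
$m(E)=s$. Its degree over $F_s$ is a power of $q$, which tends to infinity with $j$ because $K$ is totally
imaginary. Put $K_0:=K$ if $s\neq\ell$, and $K_0:=F_s$ if $s=\ell$. In both cases $\ell\nmid[E:K_0]$.

In~\eqref{eq:param} the numbers $m(E)$ and $h$ do not depend on $j$, and $h$ is finite by~\eqref{eq:h2}. Given
$y$, the condition therefore holds for large $j$. Theorem~\ref{th:param} gives a class $C$ of index $\ell rs$
with $P(C)>y$. Lemma~\ref{lem:mult} raises the index to $m$, in an extension of $K$ unramified outside
$S:=\{\ell,q,q_0\}$.
\qed

\section{Proof of Theorem~\ref{th:3}}\label{sec:7}
\setcounter{stepc}{0}
Take $K:=\Q$ and $F:=\Q(\mu_{3^\infty})$, and let $\gamma$ act on $\mu_{3^\infty}$ by squaring. It generates
$\Gal(F/\Q)$ topologically, since $2$ is a primitive root modulo every power of $3$. Let
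$K_0:=F_2=\Q(\sqrt{-3})$. The set $S$ will be one of three fixed sets, so all the constants below are absolute.
It contains $2$ and $3$, and it contains $5$ when $k\geq2$.

\step{iteration}
Let $E_0$ be a field of level $2$ whose degree $d_0$ over $K_0$ is odd. Define
\[
E_i:=E_{i-1}(3,5),\qquad d_i:=[E_i:K_0]\qquad(1\leq i\leq k-1).
\]
By Lemma~\ref{lem:layer}, the field $E_i$ has level $2\cdot3^i$, the degree $d_i$ is odd, and
\[
m(E_i)=3^im(E_0),\qquad\rd_{E_i}\ll\rd_{E_{i-1}},\qquad d_i\geq5^{2d_{i-1}}\geq\exp(d_{i-1}).
\]
Assume $d_0\geq3$ and put $y:=\exp_{k-1}(d_0/3)$. For $v\geq1$ we have $e^{3v}\geq3e^v$ and $e^v\geq2v$. By
induction,
\[
d_{k-1}\geq3y,\qquad y\geq2^{k-1}d_0/3.
\]
We apply Theorem~\ref{th:param} to $E_{k-1}$, with $r=3$ and $\ell=2$. Since $m(E_0)\leq2d_0$,
condition~\eqref{eq:param} holds as soon as
\[
\log_2(2\cdot3^kd_0)+h/2<y/2.
\]
This is true for all $k$ once $d_0$ is at least an absolute constant $d_*$. In that case we get a Galois field
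$L\subseteq\Q_S$ and a class $C$ such that
\begin{equation}\label{eq:iter}
m=2\cdot3^k\,m(E_0),\qquad\rd_L\leq c_1^k\,\rd_{E_0},\qquad P(C)>\exp_{k-1}(d_0/3),
\end{equation}
with $c_1$ absolute.

\step{fixed index}
Let $S:=\{2,3\}$ if $k=1$ and $S:=\{2,3,5\}$ otherwise. Let $j$ be the least integer with
$3^j\geq\max(3u,d_*)$, and let $E_0:=\Q(2,3^j)$, in the notation of Lemma~\ref{lem:layer}. By that lemma $E_0$
has level $2$, and $m(E_0)=2$. The degree $d_0$ is a power of $3$, at least $3^j$, and
$\rd_{E_0}\ll3^j\ll u$. Now~\eqref{eq:iter} gives part~(i).

\step{bounded root discriminant}
Let $T$ be the maximal pro-$3$ extension of $\Q$ unramified outside $\Sigma:=\{7,13,19,31,37\}$, and let
$S:=\Sigma\cup\{2,3,5\}$. The group $\Gal(T/\Q)$ has generator rank $5$ and relation rank at most
$5$~\cite[Ch.~11]{Koch}. Since $5<5^2/4$, it is infinite by the Golod--Shafarevich
theorem~\cite[Ch.~7]{Koch}. The extension $T/\Q$ is tamely ramified, so its finite subextensions have root
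discriminant at most $M_\Sigma$.

The prime $3$ is unramified in $T$ and totally ramified in $F$. We can therefore choose $\gamma$ to be trivial
on $T$. Let $E_0$ be the compositum of $K_0$ with a Galois subfield of $T$ of degree $d_0\geq d_*$. Then $E_0$
has level $2$ and bounded root discriminant. As $\gamma|_{E_0}$ is central, $m(E_0)=2d_0$. In~\eqref{eq:iter}
we have $m=4\cdot3^kd_0$, and $d_0$ can be arbitrarily large. This gives part~(ii).
\qed

\section{Proof of Corollary~\ref{cor:4}}\label{sec:8}
A class of density greater than $1/12$ has index at most $11$. Index $1$ occurs only for the trivial extension,
and every integer from $2$ to $11$ is a prime power or a product of two primes. The first claim thus follows
from Theorem~\ref{th:2}(i).

For the second claim, take the field $L$ built in Step~2 of Section~\ref{sec:7}, with $k=1$ and
$u:=\max(y,1)$. It is a quadratic extension of $E^*=E_0(3,2)$, which contains $F_6=\Q(\mu_9)$. We have
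$m(E^*)=6=m(F_6)$. By the equality case in~\eqref{eq:cent}, the class of $\gamma|_{E^*}$ is the full inverse
image of $2\in(\Z/9\Z)^*$. By Theorem~\ref{th:param}, its inverse image in $\Gal(L/\Q)$ consists of two classes
of index $12$, and one of them has least prime greater than $y$.
\qed

\end{document}
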